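\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathscr X}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cod}{codeg}

\begin{document}
\title[Nonlinear Hawkes processes on dense graphs]{Nonlinear Hawkes processes on dense graphs:\\ annealed and quenched limits, and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baars, Laeven and Mandjes obtained the linear graphon Hawkes process as the annealed and the quenched limit of $d$-variate Hawkes processes, and asked whether the same holds for nonlinear intensities.
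We show that the answer is yes in the \emph{annealed} case and no in the \emph{quenched} case.
The quenched limit is a different process, whose intensity averages the nonlinearity over independent Bernoulli edges.
Neither limit theorem needs stability or spatial regularity.
The quenched limit is attained along every sequence of graphs that converges in cut norm, and for nondegenerate homogeneous nonlinear models, convergence in cut norm is also necessary.
Finally, for graphs sampled on $d$ congruent cells of $[0,1]^m$ and bounded parameters of bounded variation, the law of the process given the graph converges in Kantorovich distance at rate $\sqrt{\log d}/d$ if $m=1$, and $d^{-1/m}$ if $m\geq2$.
These rates are sharp, already for linear processes.
\end{abstract}
\maketitle

\section{Introduction}
Hawkes processes (\cite{Hawkes}) describe events that affect the rate of later events, such as earthquakes, neuronal spikes and infections.
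Spatial structure is commonly built in by dividing space into $d$ cells, which serve as the vertices of a network.
When saturation or inhibition matters, the rate is taken to be a nonlinear function of the accumulated excitation (\cite{BM}).
It is then natural to ask which continuous-space model such a network approximates when $d$ is large.

Much of the literature on large networks concerns the mean-field scaling (\cite{AN,CDLO,DFH}).
There, each vertex fires at a rate of order one, each event has a vanishing effect, and the limiting intensity is deterministic.
Baars, Laeven and Mandjes \cite{BLM} considered the scaling in which the \emph{total} rate is of order one, so that individual events remain visible.
Their \emph{graphon Hawkes process} has conditional intensity density
\begin{equation}\label{introA}
f\Big(x,\sum_{(s,y)\in N,\ s<t}W(x,y)B_{xy}(s)h(t-s)\Big),
\end{equation}
with a graphon $W$, random marks $B$ and an excitation function $h$.
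Theorems~2 and~3 of \cite{BLM} exhibit it as the limit of $d$-variate processes, both on the weighted graph obtained by averaging $W$ (the annealed case) and on a random graph sampled from those weights (the quenched case).
These theorems assume a linear, stable process on a hyperrectangle, with parameters of bounded variation.
In the quenched theorem the probability is also taken over the graph, and no rate is given.
Section~7 of \cite{BLM} asks whether the two theorems extend to nonlinear processes, and indicates that the annealed proof can be adapted when all locations share one nonlinearity.

The other related work that we know of concerns linear models.
In \cite{DKBW}, the intensity of a marked Hawkes process is approximated by multivariate intensities along a fixed realization.
In \cite{UK}, the errors in the first two moments of a coarse-grained spatiotemporal process are estimated, and \cite{BLM2} treats the estimation of $W$.
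Continuity properties of multitype Poisson branching processes in the cut metric go back to \cite{BJR}.
To our knowledge, the nonlinear quenched limit has not been identified, and no quenched rate is available even in the linear case.

In this paper we settle the question of \cite{BLM}.
The annealed limit is \eqref{introA}, but the quenched limit has intensity density
\begin{equation}\label{introP}
\E_\xi\, f\Big(x,\sum_{(s,y)\in N,\ s<t}\xi_sB_{xy}(s)h(t-s)\Big),\qquad \xi_s\sim\mathrm{Bernoulli}(W(x,y))\ \text{independent}.
\end{equation}
We call this the \emph{Bernoulli graphon Hawkes process}.
The reason for \eqref{introP} is that the many vertices near $x$ are connected to different subsets of the few vertices that have fired.
Each of them applies $f$ to its own input, and only then are their rates added.

Our results are as follows.
The two processes are defined in Section~\ref{sec:def}.
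In Section~\ref{sec:conv}, Theorem~\ref{thm:ann} gives annealed convergence in total variation.
Theorem~\ref{thm:que}, the main result, gives convergence to \eqref{introP} along \emph{every} sequence of graphs tending to $W$ in cut norm.
Both theorems hold on any Polish probability space and any bounded time interval.
They allow inhibition and location-dependent nonlinearities, and they require neither stability nor bounded variation.
Proposition~\ref{prop:differ} shows that affine functions are the only common nonlinearities for which the two limits always agree.

In Section~\ref{sec:nec}, Theorem~\ref{thm:nec} provides a converse: for nondegenerate homogeneous nonlinear models, convergence of the processes forces convergence of the graphs in cut norm.
In Section~\ref{sec:rate}, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the rate at which the law of the process, given the sampled graph, converges.

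As a substitute for the branching structure, we differentiate the likelihood with respect to the graphon (Lemma~\ref{lem:int}), in the spirit of the Margulis--Russo formula.
This isolates a single pair of events and reduces our questions to questions about kernels on $\X^2$.
Several other ingredients are classical: coupling by thinning (\cite{BM}), the counting lemma of graph limit theory (\cite{Lovasz}), on which Lemma~\ref{lem:count} is modeled, the use of codegrees to detect quasirandomness (\cite{CGW}), and the Ajtai--Koml\'os--Tusn\'ady theorem (\cite{AKT}) with its Fourier-analytic proof (\cite{BL}).

\subsection*{Conventions}
We write $\mathbb R_+=[0,\infty)$ and $[d]=\{1,\dots,d\}$, and $P\Phi$ for the integral of $\Phi$ under $P$.
Further, $\dTV(P,P')=\sup_A|P(A)-P'(A)|$ and $0/0:=0$.
Unless stated otherwise, $C$ is a finite constant that depends only on the quantities $a,L,C_B,h,T$ of Assumption~\ref{ass:1} and, in Section~\ref{sec:rate}, on $m$.

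\subsection*{Appendix}
The theorems are proved in the main text, and the lemmas in two appendices.

\section{Definitions of the two limit processes}\label{sec:def}
In this section we construct the processes \eqref{introA} and \eqref{introP} on a time interval $[0,T]$, starting from an empty history.

Let the location space $(\X,\mu)$ and the mark space $(\mathscr M,\pi)$ be Polish spaces with Borel probability measures.
We abbreviate $\mu(\mathrm dx)$ to $\mathrm dx$.
An event is a point $p=(t_p,x_p,b_p)$ of $\mathscr E=[0,T]\times\X\times\mathscr M$, and $\mathrm dp$ denotes the product measure.
Let $\Omega$ be the space of finite sets of events with distinct times.
We write $|\omega|$ for the cardinality of $\omega\in\Omega$, and $\omega\pm p$ for adding or removing a point.
The measure $\nu$ on $\Omega$ given by
$\int F\dd\nu=\sum_{n\geq0}\frac1{n!}\int F(\{p_1,\dots,p_n\})\dd p_1\cdots\mathrm dp_n$
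satisfies the Mecke identity
\begin{equation}\label{mecke}
\int\sum_{p\in\omega}F(p,\omega-p)\,\nu(\mathrm d\omega)=\iint F(p,\omega)\dd p\,\nu(\mathrm d\omega).
\end{equation}

An \emph{intensity} is a measurable function $\lambda(r|\omega)\geq0$ on $\mathscr E\times\Omega$ that depends only on $t_r$, $x_r$ and the events of $\omega$ strictly before $t_r$.
The associated process $N$ is obtained by \emph{thinning}: an atom $(r,z)$ of a unit-rate Poisson measure on $\mathscr E\times\mathbb R_+$ produces the event $r$ if $z\leq\lambda(r|N)$.
If $N$ does not explode, its law has $\nu$-density
\begin{equation}\label{lik}
F(\omega)=\prod_{u\in\omega}\lambda(u|\omega)\,\exp\Big(-\int_{\mathscr E}\lambda(r|\omega)\dd r\Big);
\end{equation}
see \cite{DVJ}, Proposition~7.3.III.

\begin{assumption}\label{ass:1}
Constants $a,L,C_B,T\in(0,\infty)$ and a real-valued $h\in L^1[0,T]$ are fixed, with $h(t):=0$ for $t\leq0$.
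The pair $(f,B)$ is \emph{admissible}: the maps $f:\X\times\mathbb R\to\mathbb R_+$ and $B:\X^2\times\mathscr M\to\mathbb R$ are measurable and, for all $x,y$,
\[
f(x,0)\leq a,\qquad f(x,\cdot)\text{ is $L$-Lipschitz},\qquad\int|B(x,y,b)|\,\pi(\mathrm db)\leq C_B.
\]
\end{assumption}

A \emph{graphon} is a measurable map $W:\X^2\to[0,1]$, not necessarily symmetric.
We put $k(r,p):=B(x_r,x_p,b_p)h(t_r-t_p)$.

\begin{definition}\label{def:proc}
The \emph{graphon Hawkes process} of \cite{BLM}, with law $\sA[f,B,W]$, has intensity
$f\big(x_r,\sum_{p\in\omega}W(x_r,x_p)k(r,p)\big)$.
The \emph{Bernoulli graphon Hawkes process}, with law $\sP[f,B,W]$, has intensity
\begin{equation}\label{lamP}
\lambda(r|\omega)=\E_\xi\,f\Big(x_r,\sum_{p\in\omega}\xi_pk(r,p)\Big),
\end{equation}
where the $\xi_p$ are independent $\mathrm{Bernoulli}(W(x_r,x_p))$ variables.
When $(f,B)$ is fixed, we write $\sA_W$ and $\sP_W$.
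\end{definition}

Observe that $\sA[f,B,W]=\sP[f,WB,1]$, so that it suffices to study the second family.
Moreover, $\sA_W=\sP_W$ if $W$ is $\{0,1\}$-valued.
The same equality holds in the \emph{linear case}, in which $B,h\geq0$ and each $f(x,\cdot)$ is affine on $\mathbb R_+$.

\begin{remark}
In the notation of \cite{BLM}, $f(x,z)=f_x(\lambda_\infty(x)+z)$ for $z\geq0$, and $B(\cdot,\cdot,b)$ is a realization of the mark field.
A finite total mass of $\mu$ can be absorbed in $f$, and an upper bound on $W$ in $B$.
\end{remark}

The first lemma shows that our processes do not explode.

\begin{lemma}\label{lem:dom}
Under Assumption~\ref{ass:1}, let $N$ have intensity \eqref{lamP}, and let $N^+$ have intensity $\lambda^+(r|\omega)=a+L\sum_{p\in\omega}|k(r,p)|$, both being thinned from the same Poisson measure.
Put
\[
H:=LC_B|h|,\qquad\eta:=\|H\|_1,\qquad R:=1+\sum_{n\geq1}\int_0^TH^{*n}(t)\dd t.
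\]
Then $R<\infty$, $N\subset N^+$, and $\E\lambda^+(r|N^+)\leq aR$.
In particular, $\E\sum_{p\in N^+}\psi(p)\leq aR\int\psi(p)\dd p$ for measurable $\psi\geq0$.
\end{lemma}

\section{Convergence of nonlinear mutually exciting processes}\label{sec:conv}
We first fix the modes of convergence (Section~\ref{ss:def}) and the $d$-variate models (Section~\ref{ss:pre}), and state four lemmas (Section~\ref{ss:tech}).
The annealed and quenched limits follow in Sections~\ref{ss:ann} and~\ref{ss:que}.

\subsection{Definitions and assumptions}\label{ss:def}
We use the cut norm in the form
\[
\|D\|_\square:=\sup_{|\varphi|,|\psi|\leq1}\Big|\iint\varphi(x)D(x,y)\psi(y)\dd x\dd y\Big|.
\]

\begin{definition}
For a finite measurable partition $\mathcal Q$ of $\X$, let $d_{\mathcal Q}(P,P')$ be the total variation distance between two laws on $\Omega$ after every location has been replaced by the cell of $\mathcal Q$ containing it.
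We say that $P_d\to P$ \emph{cellwise} if $d_{\mathcal Q}(P_d,P)\to0$ for every such $\mathcal Q$.
\end{definition}

Thus, for any prescribed partition, the processes can be coupled so that, with probability tending to one, their events have the same times, marks and cells.
For a fixed graph, total variation itself is too strong; see Remark~\ref{rem:noTV}.
The following two assumptions are in force only where they are mentioned.

\begin{assumption}\label{ass:bdd}
The marks are bounded: $|B|\leq C_B$.
\end{assumption}

\begin{assumption}\label{ass:hom}
The model is \emph{homogeneous}: $\mathscr M$ is a single point, $B\equiv1$, and $f(x,z)=f(z)>0$.
In this case we write $f_0:=f(0)$ and
\[
\alpha(u):=f(h(u))-f_0,\quad\bar\alpha(u):=\int_0^u\alpha,\quad
\beta(u,v):=f(h(u)+h(v))-f(h(u))-f(h(v))+f_0.
\]
\end{assumption}

\subsection{Prelimit model}\label{ss:pre}
Let $(\X_i^d)_{i\in[d]}$ be partitions of $\X$ into cells of positive measure, where $d$ runs through an infinite subset of $\mathbb N$.
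Put $\delta_d:=\max_i\mu(\X^d_i)$.

\begin{assumption}\label{ass:app}
The pairs $(f^d,B^d)$ are admissible, and $W^d,W$ are graphons.
In each location variable, $f^d$, $B^d$ and $W^d$ are constant on the cells $\X_i^d$.
As $d\to\infty$, we have $\delta_d\to0$, and
\[
B^d\to B,\qquad W^d\to W,\qquad f^d(\cdot,z)\to f(\cdot,z)\quad(z\in\mathbb R)
\]
in the respective $L^1$ spaces.
\end{assumption}

The standard example, used in \cite{BLM}, is to average the parameters over the cells.
If the largest diameter and the largest measure of a cell tend to zero, these averages satisfy Assumption~\ref{ass:app} for \emph{all} admissible $(f,B)$ and all $W$.
Indeed, averaging preserves admissibility and contracts $L^1$, and bounded Lipschitz functions are dense in $L^1$.

A \emph{graph} on $[d]$ is identified with the graphon $G$ that equals its adjacency entry $Z_{ij}\in\{0,1\}$ on $\X^d_i\times\X^d_j$.
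The \emph{sampled graph} $G^d$ has independent entries and mean $W^d$.
The annealed prelimit, and the quenched prelimit on a graph $G$, are
\[
\tilde P^d:=\sA[f^d,B^d,W^d],\qquad\bar P^d_G:=\sA[f^d,B^d,G]=\sP[f^d,B^d,G].
\]
Both are $d$-variate Hawkes processes in which the events of coordinate $i$ are placed in $\X^d_i$ according to the normalized restriction of $\mu$.

\subsection{Technical results}\label{ss:tech}
The lemmas of this subsection are proved in Appendix~A.
We begin with perturbations that are small in $L^1$.
With $N^+$ as in Lemma~\ref{lem:dom} and $S^+(r):=\sum_{p\in N^+}|k(r,p)|$, put
\[
\varepsilon_B(f,f'):=\E\int_{\mathscr E}\sup_{|z|\leq S^+(r)}|f-f'|(x_r,z)\dd r.
\]
This quantity does not involve a graphon.

\begin{lemma}\label{lem:L1}
For admissible $(f,B)$, $(f',B')$ and graphons $W,W'$,
\[
\dTV\big(\sP[f,B,W],\sP[f',B',W']\big)\leq\varepsilon_B(f,f')+aLRT\|h\|_1\big(\|B-B'\|_1+C_B\|W-W'\|_1\big).
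\]
Furthermore, $\varepsilon_B(f,f')\leq C\int\sup_z\frac{|f-f'|(x,z)}{1+|z|}\dd x$, and under Assumption~\ref{ass:app},
\[
e_d:=\varepsilon_B(f,f^d)+\|B-B^d\|_1+\|W-W^d\|_1\to0.
\]
\end{lemma}

A graph is in general far from its limit in $L^1$, so we need an exact formula that retains cancellations.
Let Assumptions~\ref{ass:1} and~\ref{ass:bdd} hold, let $U,W$ be graphons, and put $D:=U-W$.
Consider
\[
\zeta=(\theta,\omega,s,b,t,b'),\qquad\theta\in[0,1],\quad\omega\in\Omega,\quad0\leq s<t\leq T,\quad b,b'\in\mathscr M,
\]
with the measure $\mathrm d\zeta=\mathrm d\theta\,\nu(\mathrm d\omega)\dd s\,\pi(\mathrm db)\dd t\,\pi(\mathrm db')$.
Given $\zeta$, let $\lambda$ be the intensity \eqref{lamP} for the graphon $V:=W+\theta D$, and let $S_r=\sum_{u\in\omega}\xi_uk(r,u)$ be the random sum in it.
We add to $\omega$ the two events $p=(s,y,b)$ and $q=(t,x,b')$, whose locations $x,y$ are left free.
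Define
\begin{align*}
\alpha_p(r)&:=\E_\xi f(x_r,S_r+k(r,p))-\lambda(r|\omega),\qquad\text{and likewise }\alpha_q(r),\\
\beta_{pq}(r)&:=\E_\xi f(x_r,S_r+k(r,p)+k(r,q))-\lambda(r|\omega)-\alpha_p(r)-\alpha_q(r).
\end{align*}
Conditioning on $\xi_p$ and $\xi_q$ gives
\begin{equation}\label{Delta}
\begin{aligned}
\Delta_1(r)&:=\lambda(r|\omega+p)-\lambda(r|\omega)=V(x_r,y)\alpha_p(r),\\
\Delta_2(r)&:=\lambda(r|\omega+p+q)-\lambda(r|\omega)\\
&\phantom{:}=V(x_r,y)\alpha_p(r)+V(x_r,x)\alpha_q(r)+V(x_r,y)V(x_r,x)\beta_{pq}(r).
\end{aligned}
\end{equation}
By the Lipschitz property, $|\alpha_p(r)|\leq H(t_r-s)$ and $|\alpha_q(r)|\leq H(t_r-t)$, and $|\beta_{pq}(r)|$ is at most twice the smaller of these bounds.
Hence
\begin{equation}\label{g}
|\alpha_p(r)|+|\alpha_q(r)|+|\beta_{pq}(r)|\leq g(t_r):=2H(t_r-s)+2H(t_r-t),\qquad\int_0^Tg\leq4\eta.
\end{equation}
Also, $\lambda(r|\omega)\leq\bar\lambda(t_r|\omega):=a+\sum_{u\in\omega}H(t_r-t_u)$.
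For $n=1,2$, set
\begin{align*}
w(\zeta)&:=H(t-s)\,\bar\lambda(s|\omega)\prod_{u\in\omega}\big(\lambda(u|\omega)+g(t_u)\big)\,e^{-\int\lambda(r|\omega)\dd r},\\
c_n(x,y)&:=\frac{\alpha_p(q)}{H(t-s)}\,\frac{\lambda(p|\omega)}{\bar\lambda(s|\omega)}\prod_{u\in\omega}\frac{\lambda(u|\omega)+\Delta_n(u)}{\lambda(u|\omega)+g(t_u)},\\
\Gamma_n(x,y)&:=\int_{\mathscr E}\Delta_n(r)\dd r,\qquad X_n:=D\,c_n\,e^{-\Gamma_n}.
\end{align*}
The weight $w$ does not depend on $(x,y)$.
The kernels depend on $\zeta$, and satisfy $|c_n|\leq1$, $|\Gamma_n|\leq4\eta$ and $|X_n|\leq e^{4\eta}$.

\begin{lemma}[Interpolation]\label{lem:int}
Under Assumptions~\ref{ass:1} and~\ref{ass:bdd}, for every bounded measurable $\Phi$ on $\Omega$,
\begin{equation}\label{interp}
\sP_U\Phi-\sP_W\Phi=\int w(\zeta)\iint\big[X_2(x,y)\Phi(\omega+p+q)-X_1(x,y)\Phi(\omega+p)\big]\dd x\dd y\dd\zeta.
\end{equation}
Moreover, $\int w\dd\zeta\leq e^{4\eta}\eta aRT$ and $\int|\omega|\,w\dd\zeta\leq C$.
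\end{lemma}

We draw two consequences, the first for deterministic graphs and the second for sampled graphs.

\begin{lemma}[Counting lemma]\label{lem:count}
Under Assumptions~\ref{ass:1} and~\ref{ass:bdd}, suppose that $\mathcal Q$ has $\ell$ cells and that every $B(x,\cdot,b)$ is constant on each of them.
Then
\[
d_{\mathcal Q}(\sP_U,\sP_W)\leq\ell^2e^{8\eta}\eta aRT\,\|U-W\|_\square.
\]
\end{lemma}

\begin{lemma}[Decorrelation]\label{lem:dec}
Under Assumptions~\ref{ass:1} and~\ref{ass:bdd}, let $W$ be constant on the products of cells of a finite partition whose cells have measure at most $\delta$.
Let $U=G$ be the graph sampled from $W$.
For every $\zeta$ there are a $\sigma$-algebra $\mathcal G$, with respect to which $w(\zeta)$ is measurable, and a nonrandom set $O\subset\X^2$, whose complement has measure at most $(2|\omega|+1)\delta$, such that
\begin{equation}\label{decor}
\E\Big[\Big(\iint_O\psi X_n\Big)^2\,\Big|\,\mathcal G\Big]\leq C\delta^2\|\psi\|_2^2,\qquad\psi\in L^2(\X^2),\quad n=1,2.
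\end{equation}
Consequently, $\dTV(\E\sP_G,\sP_W)\leq C\delta$.
\end{lemma}

\subsection{Annealed case}\label{ss:ann}
On the weighted graph, the limit of \cite{BLM} persists for all admissible nonlinearities.

\begin{theorem}\label{thm:ann}
Under Assumptions~\ref{ass:1} and~\ref{ass:app}, $\dTV(\tilde P^d,\sA[f,B,W])\leq Ce_d\to0$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:L1} to $\sP[f,WB,1]$ and $\sP[f^d,W^dB^d,1]$.
We have $\|WB-W^dB^d\|_1\leq\|B-B^d\|_1+C_B\|W-W^d\|_1$.
Moreover, $\varepsilon_{WB}\leq\varepsilon_B$, because $N^+$ and $S^+$ increase with $|B|$.
\end{proof}

\subsection{Quenched case}\label{ss:que}
On unweighted graphs, the limit is the Bernoulli process.

\begin{theorem}\label{thm:que}
Let Assumptions~\ref{ass:1} and~\ref{ass:app} hold.
\begin{enumerate}[label=(\roman*)]
\item If $U_d$ are graphons with $\|U_d-W\|_\square\to0$, then $\sP[f^d,B^d,U_d]\to\sP[f,B,W]$ cellwise.
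In particular, $\bar P^d_{G_d}\to\sP[f,B,W]$ cellwise for every sequence of graphs $G_d$ with $\|G_d-W\|_\square\to0$.
\item For the sampled graphs, $d_{\mathcal Q}(\bar P^d_{G^d},\sP[f,B,W])\to0$ in probability for every $\mathcal Q$.
If $\delta_d^2\log d\to0$, then cellwise convergence holds for almost every realization of $(G^d)_d$.
\item The law averaged over the graph satisfies $\dTV(\E\bar P^d_{G^d},\sP[f,B,W])\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:L1} to pass to bounded marks that are step functions of the locations, and then invoke Lemmas~\ref{lem:count} and~\ref{lem:dec}.

Fix $\mathcal Q$ and $\epsilon>0$.
Truncate $B$, and then average it over the products of cells of a sufficiently fine finite partition $\mathcal Q'$ that refines $\mathcal Q$.
By martingale convergence, this yields a bounded $B'$ with $\|B-B'\|_1\leq\epsilon$.
The pair $(f,B')$ is admissible with the original constants.
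By Lemma~\ref{lem:L1}, for every graphon $U$,
\begin{equation}\label{reduce}
\dTV\big(\sP[f^d,B^d,U],\sP[f,B',U]\big)+\dTV\big(\sP[f,B',W],\sP[f,B,W]\big)\leq C(e_d+\epsilon),
\end{equation}
where $C$ does not depend on $\epsilon$.
Lemmas~\ref{lem:count} and~\ref{lem:dec} apply to $B'$ after enlarging $C_B$.
We denote the resulting constants, which do not depend on $d$, by $C_\epsilon$.

(i) Since $d_{\mathcal Q}\leq d_{\mathcal Q'}\leq\dTV$, Lemma~\ref{lem:count} and \eqref{reduce} give
\[
d_{\mathcal Q}\big(\sP[f^d,B^d,U_d],\sP[f,B,W]\big)\leq C(e_d+\epsilon)+C_\epsilon\|U_d-W\|_\square.
\]
Let $d\to\infty$ and then $\epsilon\to0$.

(ii) Put $D=G^d-W^d$.
Two applications of the Cauchy--Schwarz inequality give
\[
\|D\|_\square^4\leq\int_{\X^4}D(x,y)D(x',y)D(x,y')D(x',y')\dd x\dd x'\dd y\dd y'.
\]
The integrand has mean zero unless $x,x'$ or $y,y'$ share a cell, so $\E\|D\|_\square\leq(2\delta_d)^{1/4}$.
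Changing $Z_{ij}$ changes $\|D\|_\square$ by at most $\mu(\X^d_i)\mu(\X^d_j)$, and the squares of these numbers sum to at most $\delta_d^2$.
The bounded differences inequality (\cite{McD}) yields
\[
\mathbb P\big(\|D\|_\square>(2\delta_d)^{1/4}+v\big)\leq\exp(-2v^2/\delta_d^2),\qquad v>0.
\]
As $\|W^d-W\|_\square\leq\|W^d-W\|_1\to0$, we obtain $\|G^d-W\|_\square\to0$ in probability.
If $\delta_d^2\log d\to0$, the convergence is almost sure by the Borel--Cantelli lemma.
Now use the bound in~(i).

(iii) Average \eqref{reduce} over $U=G^d$.
Then compare $\E\sP[f,B',G^d]$ with $\sP[f,B',W^d]$ by Lemma~\ref{lem:dec}, and the latter with $\sP[f,B',W]$ by Lemma~\ref{lem:L1}.
The distance in (iii) is therefore at most $C(e_d+\epsilon)+C_\epsilon\delta_d$, and we conclude as in~(i).
\end{proof}

\begin{remark}
In the linear case, Theorems~\ref{thm:ann} and~\ref{thm:que}(iii) imply Theorems~2 and~3 of \cite{BLM}.
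Indeed, under a maximal coupling the configurations coincide with probability tending to one.
On that event, the distance of \cite{BLM}, Definition~5, between their restrictions to any set is at most $\sum_{p\in N}\|(B^d-B)(\cdot,x_p,b_p)\|_1$.
By Lemma~\ref{lem:dom}, this sum has mean at most $aRT\|B^d-B\|_1$.
\end{remark}

It remains to see that the two limits differ.

\begin{proposition}\label{prop:differ}
Let Assumptions~\ref{ass:1} and~\ref{ass:hom} hold.
If $\sA_W=\sP_W$, then
\begin{equation}\label{chord}
f\big(W(x,y)h(u)\big)=(1-W(x,y))f(0)+W(x,y)f(h(u))\quad\text{for a.e.\ }(x,y,u).
\end{equation}
Hence $\sA_W=\sP_W$ holds for all $W$ and all $h\geq0$ if and only if $f$ is affine on $\mathbb R_+$.
If $f$ is strictly convex or strictly concave on $\mathbb R_+$, and $h\geq0$ is not a.e.\ zero, then $\sA_W=\sP_W$ if and only if $W\in\{0,1\}$ a.e.
\end{proposition}
\begin{proof}
A law $P$ determines its intensity $P\otimes\mathrm dr$-a.e., by uniqueness of the compensator.
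As $f_0>0$, the history before time $t$ consisting of a single event $(s,y)$ has positive density.
Equating the two intensities on such histories gives \eqref{chord} with $u=t-s$.
Constant $W$ and $h$ give the second assertion, and strict convexity or concavity gives the third.
The reverse implications were noted after Definition~\ref{def:proc}.
\end{proof}

For example, let $f(z)=1+\min\{z^+,1\}$, $W\equiv\frac12$ and $h=2$ on $(0,T]$.
Between the first and the second event, the annealed limit has rate $2$ and the quenched limit has rate $\frac32$.

\section{Necessity of convergence in cut norm}\label{sec:nec}
We now show that the hypothesis of Theorem~\ref{thm:que}(i) cannot be weakened.
After two events, the rate of a nonlinear process depends on the number of common neighbors of the two vertices that fired, and this is enough to control the cut norm.

\begin{theorem}\label{thm:nec}
Let Assumptions~\ref{ass:1} and~\ref{ass:hom} hold.
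Suppose that $\alpha$ is not a.e.\ zero on $(0,T)$, and that $\beta$ is not a.e.\ zero on $(0,T)^2$.
Then, for any graphons $U_d$ and $W$,
\[
\sP_{U_d}\to\sP_W\text{ cellwise}\quad\Longleftrightarrow\quad\|U_d-W\|_\square\to0.
\]
\end{theorem}

The conditions hold, for instance, if $h\geq0$ is not a.e.\ zero and $f$ is strictly increasing and strictly concave on $\mathbb R_+$.

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:count}.
For necessity, we recover the degrees from configurations with one event and the codegrees from configurations with two events, and finish with an operator argument.
It is enough to prove the conclusion along a further subsequence of any given subsequence.

Put $\deg_U(y)=\int U(x,y)\dd x$ and $\cod_U(y_1,y_2)=\int U(x,y_1)U(x,y_2)\dd x$.
By \eqref{lik}, the density of the process restricted to $[0,t]$ is, at one event $(s,y)$ and at two events $(s_1,y_1),(s_2,y_2)$ with $s_1<s_2$, respectively,
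\begin{gather}
f_0\exp\big(-f_0t-\bar\alpha(t-s)\deg_U(y)\big),\label{one}\\
f_0\big[f_0+\alpha(s_2-s_1)U(y_2,y_1)\big]\exp\Big(-f_0t-\sum_{i=1}^2\bar\alpha(t-s_i)\deg_U(y_i)-\bar\beta(t)\cod_U(y_1,y_2)\Big),\label{two}
\end{gather}
where $\bar\beta(t)=\int_{s_2}^t\beta(u-s_1,u-s_2)\dd u$.
By cellwise convergence, the integrals of these densities over a fixed rectangle of locations converge in $L^1$ as functions of the event times.
Pass to a subsequence along which, for a.e.\ choice of event times, they converge for all later rational $t$ and all rectangles with sides in a countable generating algebra.
For fixed event times, the densities are bounded and equicontinuous in $t$, uniformly in $U$ and in the locations.
Therefore, for a.e.\ choice of event times and \emph{every} $t$ between the last of them and $T$, the functions \eqref{one} and \eqref{two} for $U_d$ converge weakly in $L^2$ to those for $W$.

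We use the following fact twice.
Let $v_d,v,\phi_d,\phi$ be uniformly bounded functions on a probability space, with $v_d\geq c>0$, and let $\tau\neq0$.
Then
\begin{equation}\label{fact}
v_de^{-j\tau\phi_d}\to ve^{-j\tau\phi}\text{ weakly for }j=0,1,2\quad\Longrightarrow\quad\phi_d\to\phi\text{ in }L^2.
\end{equation}
Indeed, expanding the square shows that $\int v_d(e^{-\tau\phi_d}-e^{-\tau\phi})^2\to0$.

For all small $s$, the continuous function $t\mapsto\bar\alpha(t-s)$ vanishes at $s$ but not on all of $[s,T]$.
Its range thus contains $0,\tau,2\tau$ for some $\tau\neq0$.
By \eqref{one} and \eqref{fact}, $\deg_{U_d}\to\deg_W$ in $L^2$.

We may now cancel the degree factors in \eqref{two}.
Writing $v_d=f_0+\alpha(s_2-s_1)U_d(y_2,y_1)$, and $v$ for the same expression with $W$, we get
\[
v_d\,e^{-\bar\beta(t)\cod_{U_d}}\to v\,e^{-\bar\beta(t)\cod_W}\quad\text{weakly, for a.e.\ }(s_1,s_2)\text{ and all }t\in[s_2,T].
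\]
Taking $t=s_2$ and event times with $\alpha(s_2-s_1)\neq0$ shows that $U_d\to W$ weakly in $L^2(\X^2)$.
Next, by the symmetry of $\beta$ and Fubini's theorem, $\bar\beta$ is not identically zero for a set of $(s_1,s_2)$ of positive measure.
It is continuous, with $\bar\beta(s_2)=0$, and $v_d\geq\min\{f_0,f(h(s_2-s_1))\}>0$.
Hence \eqref{fact} gives $\cod_{U_d}\to\cod_W$ in $L^2$.

Finally, regard graphons as integral operators on $L^2(\X)$, with operator norm $\|\cdot\|$.
Since $\cod_U$ is the kernel of $U^*U$, we have $\|U_d^*U_d-W^*W\|\to0$.
For $\psi\in L^2(\X)$, we know that $U_d\psi\to W\psi$ weakly and that the norms converge, so the convergence is strong.
As $W$ is compact, there is for each $\epsilon>0$ a finite-rank orthogonal projection $\Pi$ with $\|W(I-\Pi)\|\leq\epsilon$.
Then $\|(U_d-W)\Pi\|\to0$, while
\[
\|U_d(I-\Pi)\|^2=\|(I-\Pi)U_d^*U_d(I-\Pi)\|\to\|W(I-\Pi)\|^2\leq\epsilon^2.
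\]
Thus $\limsup_d\|U_d-W\|_\square\leq\limsup_d\|U_d-W\|\leq2\epsilon$.
\end{proof}

\begin{remark}
The condition on $\beta$ cannot be dropped.
Take $f(z)=1+z^+$ and $h\geq0$, divide $[0,1]$ into an even number $d$ of equal intervals, and let $G_d$ join the intervals of equal parity.
Then $\|G_d-\frac12\|_\square=\frac12$.
Under $\sP_{G_d}$, as under $\sP_{1/2}$, every event has children at rate $h/2$.
Given the genealogy and the times, the locations in a cluster are independent and uniform on a randomly chosen parity class.
Both classes equidistribute, so $\sP_{G_d}\to\sP_{1/2}$ cellwise.
\end{remark}

\section{Rate of convergence in the quenched case}\label{sec:rate}
In this section, $\X=[0,1]^m$ with Lebesgue measure.
We measure how far events must be moved in space to turn the process on a given sampled graph into its limit.

\begin{definition}
If $\omega,\omega'\in\Omega$ have the same event times and marks, let $\mathfrak c(\omega,\omega')$ be the minimum of $1$ and the sum of the Euclidean distances between simultaneous events.
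Otherwise, let $\mathfrak c(\omega,\omega')=1$.
The \emph{Kantorovich distance} $\dK(P,P')$ is the supremum of $P\Phi-P'\Phi$ over all measurable $\Phi$ with $|\Phi(\omega)-\Phi(\omega')|\leq\mathfrak c(\omega,\omega')$.
\end{definition}

For unmarked processes, $\mathfrak c$ is the metric of \cite{BLM}, Definition~5, truncated at $1$.
For $\delta\in(0,1]$, put
\[
\kappa_1(\delta):=\delta\sqrt{\log(e/\delta)},\qquad\kappa_m(\delta):=\delta^{1/m}\quad(m\geq2).
\]
For a kernel $Y$ on $[0,1]^{2m}$, let $\|Y\|_{\BL}$ be the supremum of $\iint\varphi Y$ over all $1$-Lipschitz $\varphi$ with $|\varphi|\leq1$.
The two lemmas of this section are proved in Appendix~B.

\subsection{Upper bound}
The first lemma adapts the Fourier argument of \cite{BL}.

\begin{lemma}\label{lem:four}
Let $Y$ be a random kernel on $[0,1]^{2m}$ such that $\E\|Y\|_2^2\leq\sigma^2$ and $\E(\iint\psi Y)^2\leq\sigma^2\delta^2\|\psi\|_2^2$ for all $\psi\in L^2$.
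Then $\E\|Y\|_{\BL}\leq C_m\sigma\kappa_m(\delta)$, where $C_m$ depends only on $m$.
\end{lemma}

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{ass:1}, \ref{ass:bdd} and~\ref{ass:app},
\[
\E\,\dK\big(\bar P^d_{G^d},\sP[f,B,W]\big)\leq C\big(\kappa_m(\delta_d)+e_d\big),\qquad
\dTV\big(\E\bar P^d_{G^d},\sP[f,B,W]\big)\leq C(\delta_d+e_d).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:L1}, at a cost of $Ce_d$ we may compare $\sP_{G^d}$ with $\sP_{W^d}$, both with parameters $(f,B)$.
The second bound is then contained in Lemma~\ref{lem:dec}.

For the first, take $\Phi$ as in the definition of $\dK$.
After adding a constant, $0\leq\Phi\leq1$.
The functions $\Phi(\omega+p+q)$ and $\Phi(\omega+p)$ are $\sqrt2$-Lipschitz in $(x,y)$.
Splitting the inner integral in \eqref{interp} over $O$ and its complement, we find
\[
\dK(\sP_{G^d},\sP_{W^d})\leq\int w(\zeta)\sum_{n=1}^2\Big(\sqrt2\,\|X_n\mathbf 1_O\|_{\BL}+e^{4\eta}(2|\omega|+1)\delta_d\Big)\dd\zeta.
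\]
For each $\zeta$, Lemma~\ref{lem:four} applies to $X_n\mathbf 1_O$ conditionally on $\mathcal G$, by \eqref{decor} and $|X_n|\leq e^{4\eta}$.
As $w(\zeta)$ is $\mathcal G$-measurable,
\[
\E\big[w(\zeta)\|X_n\mathbf 1_O\|_{\BL}\big]\leq C\kappa_m(\delta_d)\,\E w(\zeta).
\]
Integrate over $\zeta$, and use the two bounds on $w$ in Lemma~\ref{lem:int} together with $\delta_d\leq\kappa_m(\delta_d)$.
\end{proof}

\begin{remark}
Let the parameters be averaged over $d$ congruent cubes, and let $f(x,z)=\phi(\lambda_\infty(x)+z)$ with $\phi$ Lipschitz.
Suppose that $\lambda_\infty$, $W$ and $B(\cdot,\cdot,b)$ have bounded variation on their domains, the variation of the last being $\pi$-integrable.
The $L^1$ distance between a function and its cell averages is at most half the product of its variation and the largest cell diameter (\cite{BLM}, Lemma~3).
Hence $e_d=O(d^{-1/m})$, and the first bound of Theorem~\ref{thm:upper} is $O(\kappa_m(1/d))$.
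\end{remark}

\subsection{Lower bound}
The rate $\kappa_m(1/d)$ is attained by Erd\H os--R\'enyi graphs, for which there is no discretization error.
For $m=1$ we need a consequence of the Ajtai--Koml\'os--Tusn\'ady theorem.

\begin{lemma}\label{lem:akt}
Let $D$ take independent, uniformly distributed values in $\{-\frac12,\frac12\}$ on the $d^2$ congruent subsquares of $[0,1]^2$.
There is a $c>0$ such that $\E\|D\|_{\BL}\geq c\,\kappa_1(1/d)$ for all large $d$.
\end{lemma}

\begin{theorem}\label{thm:lower}
Let Assumptions~\ref{ass:1} and~\ref{ass:hom} hold, with $\alpha$ not a.e.\ zero.
Let $G^d$ be sampled from $W\equiv\frac12$ on $d$ congruent cubes.
Then there is a $c>0$ such that, for all large $d$,
\[
c\,\kappa_m(1/d)\leq\E\,\dK(\sP_{G^d},\sP_{W})\leq C\kappa_m(1/d).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper} with $e_d=0$.
For the lower bound, we test the locations of the first two events $(s_1,y_1),(s_2,y_2)$, and show that the fluctuations of the degrees are negligible.

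For a $1$-Lipschitz $\varphi$ with $|\varphi|\leq1$, put $\Phi(\omega)=\frac12\sgn(\alpha(s_2-s_1))\varphi(y_2,y_1)$ if $|\omega|\geq2$, and $\Phi(\omega)=0$ otherwise.
This is a test function for $\dK$.
The density of the first two events is \eqref{two} with $t=s_2$.
Integrating out the times gives
\[
2\sP_U\Phi=\iint\varphi(x,y)\big[\gamma_0(\deg_U(y))+U(x,y)\gamma_1(\deg_U(y))\big]\dd x\dd y,
\]
where $\gamma_0,\gamma_1$ are smooth functions on $[0,1]$ that do not depend on $U$ or $\varphi$, and
\[
\gamma_1(v)=f_0\iint_{s_1<s_2}|\alpha(s_2-s_1)|\,e^{-f_0s_2-\bar\alpha(s_2-s_1)v}\dd s_1\dd s_2>0.
\]
Put $D=G^d-\frac12$ and $\gamma=\gamma_0+\frac12\gamma_1$, and let $Y_0=\gamma(\deg_{G^d})-\gamma(\frac12)$ and $Y_1=\gamma_1(\deg_{G^d})-\gamma_1(\frac12)$.
Then
\begin{equation}\label{test}
2(\sP_{G^d}\Phi-\sP_W\Phi)=\iint\varphi\big[\gamma_1(\tfrac12)D+Y\big],\qquad Y(x,y):=Y_0(y)+D(x,y)Y_1(y).
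\end{equation}
The degrees of different cells are i.i.d., with mean $\frac12$ and variance $1/(4d)$.
By Taylor's formula, the cell values of $Y_0$ and of $Y_1$ have mean $O(1/d)$ and second moment $O(1/d)$.
In particular, $\E\|Y\|_1=O(d^{-1/2})$.

If $m\geq2$, let $\varphi(x,y)$ be $\sgn D(x,y)$ times the distance from $(x,y)$ to the boundary of the cube $\X_i^d\times\X_j^d$ containing it.
This function is $1$-Lipschitz and bounded by $d^{-1/m}$, and $\iint\varphi D$ is a fixed positive multiple of $d^{-1/m}$.
Since $\E|\iint\varphi Y|=O(d^{-1/m-1/2})$, the claim follows from \eqref{test}.

If $m=1$, put $J(v):=|\int_0^1v|+\int_0^1|\int_0^zv|\dd z$.
Integration by parts gives $|\int_0^1\psi v|\leq J(v)$ whenever $\psi$ is $1$-Lipschitz and $|\psi|\leq1$.
Hence
\[
\|Y\|_{\BL}\leq J(Y_0)+\int_0^1J(D(\cdot,y))\,|Y_1(y)|\dd y.
\]
By independence across cells, $\E J(Y_0)=O(1/d)$ and $\E J(D(\cdot,y))^2=O(1/d)$.
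The Cauchy--Schwarz inequality now gives $\E\|Y\|_{\BL}=O(1/d)$.
By \eqref{test}, $2\dK(\sP_{G^d},\sP_W)\geq\gamma_1(\frac12)\|D\|_{\BL}-\|Y\|_{\BL}$, and Lemma~\ref{lem:akt} completes the proof.
\end{proof}

\begin{remark}\label{rem:noTV}
Identity \eqref{test} holds for all bounded measurable $\varphi$.
The choice $\varphi=\sgn D$ gives $\liminf_d\E\,\dTV(\sP_{G^d},\sP_W)\geq\gamma_1(\frac12)/4>0$.
Thus cellwise convergence cannot be replaced by convergence in total variation in Theorem~\ref{thm:que}(i) and~(ii).
\end{remark}

\section{Concluding remarks}
For nonlinear Hawkes processes, averaging a graphon and sampling a graph from it lead to different continuous-space models.
We have identified both, shown that the cut norm governs convergence to the second, and found the sharp rate for sampled graphs.
Some questions remain.
\begin{itemize}
\item Our results concern bounded time intervals and spaces of finite measure.
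One would like corresponding statements for stationary processes, under a spectral radius condition, and for unbounded spaces.
\item The constants in Lemmas~\ref{lem:int}--\ref{lem:dec} deteriorate as $\sup|B|$ grows.
Rates for unbounded marks, and limits on sparse graphs with large weights, need additional arguments.
\item By Proposition~\ref{prop:differ}, fitting \eqref{introA} to data from a large unweighted network can be a misspecification.
It would be useful to extend the estimators of \cite{BLM2} to \eqref{introP}.
In the setting of Theorem~\ref{thm:nec}, with $f$ and $h$ known, $W$ is identifiable.
\end{itemize}

\section*{Appendix A: Relegated proofs of Sections~\ref{sec:def} and~\ref{sec:conv}}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Choose $v\geq0$ with $\int_0^Te^{-vt}H(t)\dd t\leq\frac12$.
Then $\int_0^TH^{*n}\leq e^{vT}2^{-n}$, so $R<\infty$.
The process $N^+$ is linear, and so it is a Poisson cluster process (\cite{HO}; \cite{BLM}, Definition~3).
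Immigrants arrive with density $a$, and an event $p$ has a Poisson process of children with density $L|k(\cdot,p)|$.
By induction, the mean density of generation $n\geq1$ at $r$ is at most $a\int_0^{t_r}H^{*n}$.
Summing over the generations shows that $N^+$ is finite and gives the two bounds.
Finally, $\lambda\leq\lambda^+$, and $\lambda^+$ is increasing in $\omega$.
Induction over the successive events gives $N\subset N^+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L1}]
Thin both processes $N,N'$ from the same Poisson measure, and let $\lambda,\lambda'$ be their intensities.
If $N\neq N'$, the first discrepancy comes from an atom $(r,z)$ with $z$ between $\lambda(r|N)$ and $\lambda'(r|N)$.
By the compensation formula,
\[
\mathbb P(N\neq N')\leq\E\int_{\mathscr E}|\lambda(r|N)-\lambda'(r|N)|\dd r.
\]
Couple the Bernoulli variables in the two intensities monotonically.
Since $N\subset N^+$, the integrand is at most
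\[
\sup_{|z|\leq S^+(r)}|f-f'|(x_r,z)+L\sum_{p\in N^+}\big(|B-B'|+|B'||W-W'|\big)(x_r,x_p,b_p)\,|h(t_r-t_p)|.
\]
Lemma~\ref{lem:dom} gives the first claim.
It also gives $\E S^+(r)\leq aRC_B\|h\|_1$, which proves the second.

Under Assumption~\ref{ass:app}, every subsequence has a further subsequence along which $f^d(x,z)\to f(x,z)$ for a.e.\ $x$ and all rational $z$.
By the Lipschitz property, this convergence is locally uniform in $z$.
The integrand defining $\varepsilon_B(f,f^d)$ is at most $a+LS^+(r)$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
We start with the bounds on $w$.
Fix $\theta,s,t$, and let $F^*$ be the density \eqref{lik} for the intensity $\lambda(r|\omega)+g(t_r)$.
By \eqref{g},
\[
w(\zeta)\leq e^{4\eta}H(t-s)\,\bar\lambda(s|\omega)F^*(\omega).
\]
As in Lemma~\ref{lem:dom}, the process with density $F^*$ is contained in the linear process with intensity $\bar\lambda+g$.
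The latter is the union of a process $N^0$ with intensity $\bar\lambda$ and of independent clusters whose immigrants arrive at rate $g$.
These extra clusters start after time $s$, and their mean total size is at most $4\eta R$.
Since $\E\bar\lambda(s|N^0)\leq aR$, we get $\int w\dd\zeta\leq e^{4\eta}\eta aRT$.
Since $\int_0^T\bar\lambda(s|N^0)\dd s\leq aT+\eta|N^0|$, we also get
\[
\int|\omega|\,w\dd\zeta\leq e^{4\eta}\eta\,\E\big[(aT+\eta|N^0|)(|N^0|+4\eta R)\big].
\]
To bound the second moment of $|N^0|$, classify the ordered pairs in a cluster by their last common ancestor.
If the subtree of an event has mean size $M\leq R$, the mean number of pairs with that ancestor is $1+2(M-1)+(M-1)^2=M^2$, because its children form a Poisson process.
The size of a cluster thus has second moment at most $R^3$, and $\E|N^0|^2\leq(aRT)^2+aTR^3$.

For \eqref{interp}, let $F_\theta$ be the density of $\sP_V$.
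Write $\alpha_p(q|\omega)$ to display the configuration in $\alpha_p(q)$.
The intensity $\lambda(q|\omega)$ is affine in each of its Bernoulli parameters, so by \eqref{Delta},
\[
\partial_\theta\lambda(q|\omega)=\sum_{p\in\omega,\ t_p<t_q}D(x_q,x_p)\,\alpha_p(q|\omega-p).
\]
Differentiating \eqref{lik} gives
\[
\partial_\theta F_\theta(\omega)=\sum_{q\in\omega}\partial_\theta\lambda(q|\omega)\prod_{u\in\omega-q}\lambda(u|\omega)\,e^{-\int\lambda(r|\omega)\dd r}-F_\theta(\omega)\int_{\mathscr E}\partial_\theta\lambda(q|\omega)\dd q.
\]
Multiply by $\Phi(\omega)$ and integrate over $\theta$ and $\omega$.
Apply \eqref{mecke} to $q$ and $p$ in the first term, and to $p$ in the second.
As $t_p<t_q$, we have $\lambda(p|\omega+p+q)=\lambda(p|\omega)$ and $\alpha_p(q|\omega+q)=\alpha_p(q|\omega)$.
The resulting coefficients of $\Phi(\omega+p+q)$ and of $-\Phi(\omega+p)$ are therefore
\[
D(x,y)\,\alpha_p(q)\,\lambda(p|\omega)\prod_{u\in\omega}\big(\lambda(u|\omega)+\Delta_n(u)\big)\,e^{-\int\lambda(r|\omega)\dd r-\Gamma_n(x,y)}=w(\zeta)X_n(x,y),
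\]
with $n=2$ and $n=1$, respectively.
The interchanges of integrals are justified by $|X_n|\leq e^{4\eta}$ and $\int w\dd\zeta<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $\zeta$ and a product $A$ of two cells of $\mathcal Q$.
For a bounded function $c$ on $A$, let $\|c\|_{\mathrm M}\in[0,\infty]$ be the least constant with $\|cD'\|_\square\leq\|c\|_{\mathrm M}\|D'\|_\square$ for all bounded kernels $D'$ supported on $A$.
This multiplier norm is submultiplicative, and it satisfies the triangle inequality for sums and integrals.
For a product function, $\|\varphi(x)\psi(y)\|_{\mathrm M}\leq\sup|\varphi|\sup|\psi|$.

By the hypothesis on $B$, the numbers $\alpha_p(r)$, $\alpha_q(r)$ and $\beta_{pq}(r)$ do not depend on $(x,y)\in A$ when $r$ is fixed.
Hence \eqref{Delta} and \eqref{g} give $\|\Delta_n(r)\|_{\mathrm M}\leq g(t_r)$.
It follows that $\|\Gamma_n\|_{\mathrm M}\leq4\eta$, and the exponential series gives $\|e^{-\Gamma_n}\|_{\mathrm M}\leq e^{4\eta}$.
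It also follows that each factor of $c_n$ indexed by $u\in\omega$ has multiplier norm at most $1$.
So do its first two factors, which on $A$ are functions of $x$ alone and of $y$ alone.
Thus $|\iint_AX_n|\leq e^{4\eta}\|D\mathbf 1_A\|_\square\leq e^{4\eta}\|D\|_\square$.

The distance $d_{\mathcal Q}$ is the supremum of \eqref{interp} over all $\Phi$ with $|\Phi|\leq\frac12$ that depend on locations only through their cells.
For such $\Phi$, both $\Phi(\omega+p+q)$ and $\Phi(\omega+p)$ are constant on $A$.
Sum over the $\ell^2$ choices of $A$ and use the bound on $\int w\dd\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Denote the cells by $\X_i$ and the entries of $G$ by $Z_{ij}$.
Fix $\zeta$ and $n$, and let $I$ be the set of indices of the cells that contain an event of $\omega$.
Let $\mathcal G$ be generated by the $Z_{ij}$ with $i\in I$ or $j\in I$.
Call $e=(i,j)$ \emph{good} if $i,j\notin I$ and $i\neq j$, and let $O$ be the union of the blocks $A_e=\X_i\times\X_j$ over the good pairs.
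The complement of $O$ has measure at most $(2|\omega|+1)\delta$.

The quantities $\lambda(r|\omega)$, $\alpha_p(r)$, $\alpha_q(r)$ and $\beta_{pq}(r)$ involve $V$ only through $V(\cdot,x_u)$, $u\in\omega$.
For $u\in\omega$, the quantity $\Delta_n(u)$ involves in addition only $V(x_u,\cdot)$.
All of these are $\mathcal G$-measurable, and hence so are $w$ and $c_n$.

Condition on $\mathcal G$.
Let $e=(i,j)$ be good and $(x,y)\in A_e$.
By \eqref{Delta}, $\Gamma_n(x,y)$ is a polynomial in the remaining entries, which we allow to range over $[0,1]$.
By \eqref{g}, it is bounded by $4\eta$.
Its first partial derivatives are bounded by $4\eta\delta$, since an entry in row $l$ affects only the integral over $x_r\in\X_l$.
Its only nonlinear monomials are $Z_{lj}Z_{li}$.
The only one containing $Z_e$ is $Z_{ij}Z_{ii}$, and $(i,i)$ is not good.
Therefore $\partial_e\partial_{e'}\Gamma_n(x,y)=0$ for every good $e'\neq e$.

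Now take also $(x',y')\in A_{e'}$, with $e'\neq e$ good, and put $\Psi=\exp(-\Gamma_n(x,y)-\Gamma_n(x',y'))$.
The preceding paragraph, applied to both points, gives $|\partial_e\partial_{e'}\Psi|\leq e^{8\eta}(8\eta\delta)^2$.
Given all entries other than $Z_e$ and $Z_{e'}$, the mean of $D(x,y)D(x',y')\Psi$ equals
\[
\operatorname{Var}(Z_e)\operatorname{Var}(Z_{e'})\,(\Psi_{11}-\Psi_{10}-\Psi_{01}+\Psi_{00}),
\]
where the subscripts are the values of $(Z_e,Z_{e'})$.
The last factor is the integral of $\partial_e\partial_{e'}\Psi$ over $[0,1]^2$.
Hence $|\E[X_n(x,y)X_n(x',y')\,|\,\mathcal G]|\leq C\delta^2$.
For two points in the same block we use $|X_n|\leq e^{4\eta}$.
Altogether,
\[
\E\Big[\Big(\iint_O\psi X_n\Big)^2\,\Big|\,\mathcal G\Big]\leq C\sum_e\Big(\iint_{A_e}|\psi|\Big)^2+C\delta^2\|\psi\|_1^2\leq C\delta^2\|\psi\|_2^2,
\]
because each block has measure at most $\delta^2$.
This is \eqref{decor}.

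For the last claim, fix $\Phi$ with $|\Phi|\leq1$ and take expectations in \eqref{interp}.
On $O$, apply \eqref{decor} with $\psi=\Phi(\omega+p+q)$ or $\psi=\Phi(\omega+p)$.
On the complement, use $|X_n|\leq e^{4\eta}$.
This gives $\E|\sP_G\Phi-\sP_W\Phi|\leq C\delta\,\E\int(1+|\omega|)w\dd\zeta\leq C\delta$.
\end{proof}

\section*{Appendix B: Relegated proofs of Section~\ref{sec:rate}}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Expand in the orthonormal cosine basis of $L^2([0,1]^{2m})$, indexed by $\boldsymbol j\in\{0,1,\dots\}^{2m}$.
If $\varphi$ is $1$-Lipschitz and $|\varphi|\leq1$, then $\sum_{\boldsymbol j}(1+|\boldsymbol j|^2)\hat\varphi(\boldsymbol j)^2\leq\|\varphi\|_2^2+\|\nabla\varphi\|_2^2\leq2$.
By the Cauchy--Schwarz inequality and the two hypotheses, for $K\geq1$,
\[
\E\|Y\|_{\BL}^2\leq2\sum_{\boldsymbol j}\frac{\E\hat Y(\boldsymbol j)^2}{1+|\boldsymbol j|^2}\leq2\sigma^2\delta^2\sum_{|\boldsymbol j|\leq K}\frac1{1+|\boldsymbol j|^2}+\frac{2\sigma^2}{K^2}.
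\]
The last sum is $O(\log(eK))$ if $m=1$, and $O(K^{2m-2})$ if $m\geq2$.
Take $K=\delta^{-1/m}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:akt}]
Let $z_1,z_2,\dots$ be independent and uniform on $[0,1]^2$.
The Ajtai--Koml\'os--Tusn\'ady theorem (\cite{AKT}; see also \cite{BL}) provides a $c_0>0$ such that, for large $n$,
\[
\E\sup_\varphi\Big(\frac1n\sum_{i=1}^n\varphi(z_i)-\iint\varphi\Big)\geq c_0\sqrt{\frac{\log n}n},
\]
where the supremum is over $1$-Lipschitz functions.
After subtracting the value at the center, we may require $|\varphi|\leq1$.

Take $n=d^2$, and let $n'$ be an independent Poisson variable with mean $n$.
Let $M$ be the step function whose value on a subsquare is the number of points among $z_1,\dots,z_{n'}$ in it.
These values are independent Poisson$(1)$ variables, and
\[
\Big|\frac1n\sum_{i=1}^n\varphi(z_i)-\iint\varphi M\Big|\leq\frac{|n'-n|}n+\frac{n'}n\,\frac{\sqrt2}d.
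\]
The right-hand side has mean $O(1/d)$.
Hence there is a $c_1>0$ with $\E\|M-1\|_{\BL}\geq c_1\kappa_1(1/d)$ for large $d$.

Let $M'$ be an independent copy of $M$, and put $Y=M-M'$.
By Jensen's inequality, for $K>0$,
\[
c_1\kappa_1(1/d)\leq\E\|Y\|_{\BL}\leq\E\|Y\mathbf 1_{|Y|\leq K}\|_{\BL}+\E\|Y\mathbf 1_{|Y|>K}\|_{\BL}.
\]
By symmetry, $Y$ has the law of $2|Y|D$, with $D$ independent of $Y$.
Multiplying independent signs by numbers in $[0,1]$ does not increase the mean norm of a signed sum (the contraction principle; \cite{LT}, Theorem~4.4).
The first term is therefore at most $2K\,\E\|D\|_{\BL}$.
The cell values in the second term are independent and centered, with a variance $\sigma_K^2$ that does not depend on $d$ and tends to zero as $K\to\infty$.
By Lemma~\ref{lem:four}, this term is at most $C_1\sigma_K\kappa_1(1/d)$.
Choosing $K$ with $C_1\sigma_K\leq c_1/2$ proves the lemma.
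\end{proof}

\end{document}
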